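\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\n}{\nabla}
\newcommand{\Rm}{\overline{\mathrm{Rm}}}

\begin{document}
\title[A short proof for constrained inverse curvature flows]
{A short proof of convergence for locally constrained inverse curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
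We give a short proof of the two theorems of Scheuer and Xia on longtime
existence and smooth convergence of a locally constrained inverse curvature
flow, in the hemisphere and in warped products with convex warping factor.
The gradient estimate, the upper curvature bound and the convergence argument
are common to both cases, and no integral quantity is used. The convergence
turns out to be exponential.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the motion of closed hypersurfaces in a warped product
\[
N=I\times\bbS^n,\qquad \bar g=dr^2+\la^2(r)\sigma .
\]
Here $I$ is an open interval, $\sigma$ is the round metric, and $\la$ is smooth
with $\la>0$ and $\la'>0$. Let $x_0\colon M\to N$ be a smooth embedding onto a graph
\[
M_0=\{(r_0(y),y)\colon y\in\bbS^n\}.
\]
We study the initial value problem
\begin{equation}\label{flow}
\dot x=\Big(\frac nF-\frac u{\la'}\Big)\nu,\qquad x(0,\cdot)=x_0,
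\end{equation}
where $\nu$ is the outward unit normal, $u=\bar g(\la\partial_r,\nu)$ is the
support function and $F$ is a function of the principal curvatures.

We recall the background before stating the results. For $\la(r)=r$ the flow
is a rescaling of the expanding flow of Gerhardt \cite{Ger90} and Urbas
\cite{Urb90}. Guan and Li \cite{GL} had the idea of constraining a curvature
flow in a space form by local terms, so that the coordinate slices become
stationary. Scheuer and Xia \cite{SX} introduced \eqref{flow}, proved that it
converges to a slice in two situations, and deduced weighted geometric
inequalities. The related speed $n\la'/F-u$ was later studied under convexity
assumptions by Hu, Li and Wei \cite{HLW} and by Scheuer \cite{Sch}.

Our purpose is a simpler proof of the two convergence theorems
\cite[Thms.~1.1 and~1.3]{SX}. The curvature function always has the following
properties.

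\begin{assum}\label{F}
$\Gamma\subset\R^n$ is an open, convex, symmetric cone which contains the
positive cone $\Gamma_+$. The function $F\in C^\infty(\Gamma)$ is symmetric,
positive, strictly monotone, concave and $1$-homogeneous, with $F(1,\dots,1)=n$.
\end{assum}

The first theorem is set in the hemisphere. On $\Gamma_+$ we call $F$
\emph{inverse concave} if $F_*(\ka)=1/F(\ka_1^{-1},\dots,\ka_n^{-1})$ is concave.

\begin{thm}\label{sphere}
Let $I=(0,\frac\pi2)$ and $\la=\sin r$. Let $F$ satisfy Assumption~\ref{F} with
$\Gamma=\Gamma_+$ and be inverse concave. If the graph $M_0$ is strictly convex,
then \eqref{flow} has a unique solution for all $t\ge0$, and it converges
exponentially in $C^\infty$ to a slice $\{r=\mathrm{const}\}$.
\end{thm}

This contains the case $F=nH_k/H_{k-1}$ treated in \cite{SX}, where $H_k$ is the
normalized $k$-th elementary symmetric polynomial. Indeed, these quotients are
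monotone and concave \cite[Sec.~2]{And}, and $F_*=H_{n-k+1}/(nH_{n-k})$.
The second theorem needs no convexity of $M_0$.

\begin{thm}\label{general}
Let $\la''\ge0$. Let $F$ satisfy Assumption~\ref{F} and extend continuously by
zero to $\partial\Gamma$. If the principal curvatures of the graph $M_0$ lie in
$\Gamma$, then \eqref{flow} has a unique solution for all $t\ge0$, and it
converges exponentially in $C^\infty$ to a slice $\{r=\mathrm{const}\}$.
\end{thm}

\begin{rem}
The proof of Theorem~\ref{general} applies verbatim if $\bbS^n$ is replaced by
any closed connected Riemannian manifold. The geometric inequalities of
\cite{SX} follow from the case $F=H$ as in \cite[Sec.~9]{SX}; we do not repeat
that deduction.
\end{rem}

Let $\La$ be a primitive of $\la$, and let $\ka_1\le\dots\le\ka_n$ be the
principal curvatures. The proof differs from that of \cite{SX} in four places.
\begin{enumerate}
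\item The function $\La$ is a strict subsolution wherever the graph is steep.
This gives the gradient estimate in a few lines, in place of the computation
with the scalar equation in \cite[Sec.~5]{SX}.
\item In the hemisphere, $\min(\ka_1\cos r)$ is nondecreasing. This one
fact replaces both the preservation of convexity and the separate lower bound
for $F$ in \cite[Prop.~6.1, Lemma~7.2]{SX}.
\item A single estimate of $\ka_ne^{\al\La}/u$ bounds the curvature in both
settings and needs no prior bound for $F$. It replaces
\cite[Prop.~4.1, Lemma~7.1, Prop.~7.6]{SX}. The full evolution equation of the
Weingarten operator is not needed, nor is the distinction of cases according
to $\ka_1/\ka_n$, which \cite{SX} adapts from \cite{Enz}.
\item $\La$ solves a linear parabolic equation without zeroth order term, so the
Harnack inequality yields convergence. This replaces the two arguments in
\cite[Sec.~8]{SX}, which rest on Brendle's Heintze--Karcher inequality and on
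the monotonicity of area.
\end{enumerate}

Several ingredients come from earlier work. The identities for $\La$ and $u$
are standard \cite{GL,SX}. Proposition~\ref{speed} is the argument of
\cite[Prop.~7.4]{SX}, written in the invariant form used in \cite{Sch}. The
quotient $\ka_n/u$ goes back to Caffarelli, Nirenberg and Spruck \cite{CNS}, and
variants with a radial weight are common, cf.\ \cite{SX,Sch}. Choosing the
derivative of a frame freely is the device behind Andrews' tensor maximum
principle \cite{And}. The terms it produces are those obtained from the second
derivative of an eigenvalue in \cite{BCD,Chu}. The combination of inverse
concavity with the inverse Weingarten operator is due to Urbas \cite{Urb91}, and
weights built from $\cos r$ are used to bound the speed in \cite{MS,SX}. Deducing
convergence of a flow from a Harnack inequality is classical, see \cite{Cao}.
No result of \cite{SX} is used in the proofs.

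Sections~\ref{notation} and~\ref{evolution} contain the notation and the
evolution equations. The a priori estimates occupy
Sections~\ref{gradient}--\ref{curvature}, and both theorems are proved in
Section~\ref{proofs}.

\section{Notation and conventions}\label{notation}

\subsection{Hypersurfaces}
Ambient quantities carry a bar. Our sign convention is
$\Rm(X,Y)=[\bar\n_X,\bar\n_Y]-\bar\n_{[X,Y]}$ and
$\Rm(X,Y,Z,W)=\bar g(\Rm(X,Y)Z,W)$. A hypersurface has metric $g$, Weingarten
operator $A=\bar\n\nu$, second fundamental form $h$ and mean curvature
$H=\operatorname{tr}A$. Indices after a semicolon denote covariant derivatives.
A \emph{principal frame} at a point is an orthonormal basis with $Ae_k=\ka_ke_k$
and $\ka_1\le\dots\le\ka_n$. We sum over an index that occurs in both an upper and
a lower position, except in the diagonal entries $h^l_l$. All other sums are
written out.

The Codazzi equation is
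\begin{equation}\label{codazzi}
h_{ik;j}-h_{ij;k}=\Rm(\nu,e_i,e_j,e_k).
\end{equation}
Differentiating it and using the Ricci identity and the Gauss equation gives
Simons' identity. In a principal frame it reads
\begin{equation}\label{simons}
h_{kk;ll}-h_{ll;kk}=(\ka_k-\ka_l)\ka_k\ka_l+O(1+|A|),
\end{equation}
with a constant depending only on $n$ and on bounds for $\Rm$ and $\bar\n\Rm$. In
the unit sphere $\n h$ is totally symmetric, and the error term in
\eqref{simons} equals $\ka_k-\ka_l$.

\subsection{Graphs in warped products}
Let $\hat\n$ be the connection of $\sigma$. The graph of a function $r$ has
\begin{equation}\label{graph}
\begin{gathered}
g=\la^2\sigma+dr^2,\qquad u=\frac{\la^2}{\sqrt{\la^2+|\hat\n r|^2}},\\
h=\frac u\la\Big(-\hat\n^2r+\la\la'\sigma+\frac{2\la'}\la\,dr^2\Big).
\end{gathered}
\end{equation}
We put
\[
\La=\int\la\,dr,\qquad \psi=\frac1{\la'},\qquad \mu=\frac{\la''}\la,\qquad
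P_{ij}=h_{ik}h^k_j+\Rm(e_i,\nu,\nu,e_j).
\]
Then $d\psi=-\mu\psi^2d\La$ and $\bar\n^2\La=\la'\bar g$. Along the graph
$\bar\n\La=\n\La+u\nu$, and therefore
\begin{equation}\label{Lambda}
|\n\La|^2+u^2=\la^2,\qquad \La_{;ij}=\la'g_{ij}-uh_{ij},\qquad
u_{;i}=h_i^k\La_{;k}.
\end{equation}
From $\bar\n^2\La=\la'\bar g$ we also get $\Rm(X,Y)\bar\n\La=(X\la')Y-(Y\la')X$, so
\[
\Rm(\nu,e_i,e_j,\n\La)=-\mu ug_{ij}-u\,\Rm(e_i,\nu,\nu,e_j).
\]
Differentiating $u_{;i}$ and using \eqref{codazzi} now gives
\begin{equation}\label{hess-u}
u_{;ij}+uP_{ij}=\n_{\n\La}h_{ij}+\la'h_{ij}-\mu ug_{ij}.
\end{equation}

\subsection{Curvature functions}
The symmetric matrices with eigenvalues in $\Gamma$ form an open convex cone. On
it $F$ induces a smooth concave function. Its derivative $F^{ij}$ is diagonal in
a principal frame, with entries $\partial F/\partial\ka_k>0$; see
\cite{And} and \cite[Ch.~2]{Ger06}. Concavity and homogeneity give
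\begin{equation}\label{tangent}
F(\tilde A)\le F^{ij}(A)\tilde A_{ij},\qquad\text{with equality for }\tilde A=A.
\end{equation}
Taking $\tilde A$ or $A$ to be the identity yields $F^{ij}g_{ij}\ge n$ and
$F\le H$. In particular $H>0$, so $\ka_n>0$ and $|\ka_k|\le n\ka_n$. We write
\[
\Phi=\frac nF,\qquad a^{ij}=\frac n{F^2}F^{ij},\qquad \tau=a^{ij}g_{ij},
\]
and $a_k=a^{kk}$ in a principal frame. Then
\begin{equation}\label{trace}
\sum_ka_k\ka_k=\Phi,\qquad \Phi^2\le\tau .
\end{equation}

\section{Evolution equations}\label{evolution}

Let $\cF=\Phi-\psi u$ be the speed. For graphs, \eqref{flow} is equivalent to the
scalar equation
\begin{equation}\label{scalar}
\partial_tr=\frac\la u\,\cF\qquad\text{on }\bbS^n.
\end{equation}
By \eqref{graph} this equation is parabolic. Its right hand side is convex in
$\hat\n^2r$, because $1/F$ is convex. It has a unique smooth solution with
curvatures in $\Gamma$ on a maximal interval $[0,T^*)$, and $x$ is recovered from
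$r$ by integrating a vector field on $\bbS^n$; see \cite[Sec.~2.5]{Ger06}.

\begin{lemma}\label{barrier}
As a function on $[0,T^*)\times\bbS^n$, $\La=\La(r)$ satisfies
\begin{equation}\label{heat}
\partial_t\La=\frac{\la^2}{u\la'F}\,\tilde F^{ij}\La_{;ij},\qquad
\tilde F^{ij}=\int_0^1F^{ij}\big(s\la'g+(1-s)uh\big)\,ds.
\end{equation}
Hence $\max r$ is nonincreasing and $\min r$ is nondecreasing.
\end{lemma}

\begin{proof}
By \eqref{Lambda},
$\la'F\cF=n\la'-uF=F(\la'g)-F(uh)=\tilde F^{ij}\La_{;ij}$. Insert this into
\eqref{scalar}. The last claim follows from the maximum principle.
\end{proof}

The flow therefore stays in a compact part of $N$. From now on $c$ and $C$ are
positive constants depending only on $N$, $F$ and $M_0$. They do not depend on the
parameters $\al$ and $\epsilon$ used below, as long as these have not been fixed.

Until Section~\ref{proofs} we use the normal parametrization \eqref{flow}. The
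standard variation formulas \cite[Sec.~2.3]{Ger06} give
\begin{equation}\label{variation}
\dot\La=u\cF,\qquad \dot u=\la'\cF-g(\n\La,\n\cF),\qquad
\dot h^j_i=-g^{jk}(\cF_{;ik}+\cF P_{ik}).
\end{equation}
Define
\[
\cL=\partial_t-a^{ij}\n^2_{ij}-\psi\n_{\n\La},\qquad Q=a^{ij}P_{ij}.
\]

\begin{lemma}
Along the flow,
\begin{align}
\cL\La&=2u\Phi-\la'\tau-\la^2/\la',\label{ev-La}\\
\cL u&=\big(Q-1+\mu\tau-\mu\psi^2|\n\La|^2\big)u,\label{ev-u}\\
\cL\cF&=\big(Q-1+\mu\psi^2u^2\big)\cF.\label{ev-F}
\end{align}
In a principal frame we have, for each $l$,
\begin{equation}\label{ev-h}
\dot h^l_l-\psi\n_{\n\La}h_{ll}=-\Phi_{;ll}-\Phi P_{ll}+D_l,
\end{equation}
where
\[
D_l=\ka_l-\mu\psi u+2\ka_l\psi_{;l}\La_{;l}+u\psi_{;ll}=O(1+|\ka_l|).
\]
\end{lemma}

\begin{proof}
Equation \eqref{ev-La} follows from \eqref{variation} and \eqref{Lambda}. For
\eqref{ev-u}, insert
\[
-\cF_{;k}=a^{ij}h_{ij;k}+\psi u_{;k}-\mu\psi^2u\La_{;k}
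\]
into $\dot u$, and contract \eqref{hess-u} with $a^{ij}$. For \eqref{ev-F}, use
$\dot\Phi=a^{ij}\cF_{;ij}+Q\cF$ and $\dot\psi=-\mu\psi^2u\cF$ in
$\dot\cF=\dot\Phi-\psi\dot u-u\dot\psi$. Finally, \eqref{hess-u} and
\eqref{Lambda} show that $(\psi u)_{;ll}+\psi uP_{ll}=\psi\n_{\n\La}h_{ll}+D_l$,
which gives \eqref{ev-h}. The bound for $D_l$ follows from \eqref{Lambda}, since
$\psi$ is a smooth function of $\La$.
\end{proof}

Below, a \emph{maximum point} of a function $w$ is a point $(t_0,p)$ with $t_0>0$
at which $w$ attains its maximum over $[0,T]\times M$, for some $T<T^*$. If $w$ is
smooth near this point, then $\n w=0$ and $\cL w\ge0$ there. We will often use
\begin{equation}\label{log}
\cL\log f=\frac{\cL f}f+a^{ij}(\log f)_{;i}(\log f)_{;j}.
\end{equation}
The largest eigenvalue of a self-adjoint operator $S$ will be replaced by the
smooth function $\chi=g(S\xi,\xi)/g(\xi,\xi)$. Here $\xi$ is a time independent
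extension of a corresponding unit eigenvector at $(t_0,p)$. The function $\chi$
touches the eigenvalue from below at $(t_0,p)$, and $\dot\chi=g(\dot S\xi,\xi)$
at that point.

\section{Gradient estimates}\label{gradient}

By \eqref{graph}, a gradient bound amounts to a lower bound for $u$.

\begin{prop}\label{grad}
Under Assumption~\ref{F} we have $u\ge c$ along the flow.
\end{prop}

\begin{proof}
By \eqref{ev-u} and \eqref{log},
\begin{equation}\label{log-u}
\cL(-\log u)\le C(1+\tau)-\sum_ka_k\big(\ka_k^2+(\log u)_{;k}^2\big).
\end{equation}
Wherever $u\le\la/2$, \eqref{trace} gives
$2u\Phi\le\la\sqrt\tau\le\frac12(\la'\tau+\la^2/\la')$, and hence
$\cL\La\le-c(1+\tau)$ by \eqref{ev-La}. Fix $\al$ so large that
$\cL(\al\La-\log u)<0$ at all such points. Then $u>\la/2$ at every maximum point
of $\al\La-\log u$, so this function is bounded above.
\end{proof}

\section{Preserved convexity in the sphere}\label{convexity}

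\begin{prop}\label{convex}
In the setting of Theorem~\ref{sphere},
\[
\ka_1\cos r\ge\min_{M_0}(\ka_1\cos r)\qquad\text{on }[0,T^*)\times M.
\]
\end{prop}

\begin{proof}
Here $\mu=-1$, and we take $\La=-\cos r=-\la'$. Let $b=A^{-1}$, which exists on
$[0,T^*)$ because $\Gamma=\Gamma_+$. It suffices to show that, for $\epsilon>0$,
the function $-\log(\ka_1\la')-\epsilon t$ has no maximum point.

Suppose that $(t_0,p)$ is one. Extend a principal frame at $p$ by parallel
transport along the $g(t_0)$-geodesics from $p$, and let
$\chi=g(be_1,e_1)/g(e_1,e_1)$. At $(t_0,p)$ the gradients of $\log\chi$ and
$\log\la'$ agree, so \eqref{log} gives
\begin{equation}\label{eps}
\epsilon\le\frac{\cL\chi}\chi-\frac{\cL\la'}{\la'}.
\end{equation}

Differentiating $b=A^{-1}$ twice gives
$\ka_k^2b_{kk;ll}=-h_{kk;ll}+2\sum_m\ka_m^{-1}h_{km;l}^2$. Since $\n h$ is totally
symmetric, Simons' identity yields
\[
\ka_k^2b_{kk;11}-\ka_1^2b_{11;kk}=h_{11;kk}-h_{kk;11}
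=(\ka_1-\ka_k)(1+\ka_1\ka_k).
\]
Moreover $\Phi=nF_*(b)$ is concave in $b$, so
$\Phi_{;11}\le\sum_ka_k\ka_k^2b_{kk;11}$. With \eqref{ev-h} and \eqref{trace} we
obtain
\begin{align*}
\ka_1^2\cL\chi
&=\Phi_{;11}+\Phi(1+\ka_1^2)-D_1-\ka_1^2\sum_ka_kb_{11;kk}\\
&\le\ka_1\Big(\tau+2\Phi\ka_1-\sum_ka_k\ka_k^2\Big)-D_1
\le\ka_1(\tau+\Phi\ka_1)-D_1.
\end{align*}
From $\psi_{;1}=\psi^2\La_{;1}$ and
$\psi_{;11}=2\psi^3\La_{;1}^2+\psi-\psi^2u\ka_1$ we get
\[
D_1\ge(1-\psi^2u^2)\ka_1+2\psi u.
\]
By \eqref{ev-La}, $\cL\la'/\la'=\tau+\psi^2\la^2-2\psi u\Phi$. As $\chi=1/\ka_1$
at our point, it follows that
\[
\frac{\cL\chi}\chi-\frac{\cL\la'}{\la'}
\le(\Phi\ka_1-1)\Big(1+\frac{2\psi u}{\ka_1}\Big)-\psi^2(\la^2-u^2)\le0,
\]
because $F\ge n\ka_1$ and $u\le\la$. This contradicts \eqref{eps}.
\end{proof}

\section{Bounds on the speed and the curvature}\label{curvature}

\subsection{The speed}
The next proposition is the only step that needs $\la''\ge0$.

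\begin{prop}\label{speed}
In the setting of Theorem~\ref{general} we have $F\ge c$ along the flow.
\end{prop}

\begin{proof}
Let $\epsilon>0$. At a maximum point of $e^{-\epsilon t}\cF/u$ with $\cF>0$,
equations \eqref{ev-u}, \eqref{ev-F} and \eqref{log} give
\[
\epsilon\le\frac{\cL\cF}\cF-\frac{\cL u}u=\mu\,(\psi^2\la^2-\tau).
\]
Since $\mu\ge0$, this forces $\cF<\Phi\le\sqrt\tau<\psi\la$ at that point. By
Proposition~\ref{grad}, $e^{-\epsilon t}\cF/u\le C$ everywhere. Letting
$\epsilon\to0$ bounds $\cF$ from above, and hence also $n/F$.
\end{proof}

\subsection{The curvature}

\begin{prop}\label{curv}
Under Assumption~\ref{F} we have $|A|\le C$ along the flow.
\end{prop}

\begin{proof}
Let $\al\ge1$ and
\[
w=\log\ka_n-\log u+\al\La.
\]
We show that for large $\al$ every maximum point $(t_0,p)$ of $w$ satisfies
$\ka_n\le\al\max(1,u)$. By Proposition~\ref{grad} this bounds $w$ from above, and
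hence $\ka_n$ and $|A|$. So suppose that
\begin{equation}\label{large}
\ka_n>\al\quad\text{and}\quad\ka_n>\al u\qquad\text{at }(t_0,p).
\end{equation}

\emph{Step 1: a rotating frame.}
Extend a principal frame $(e_k)$ at $p$ by parallel transport along the
$g(t_0)$-geodesics from $p$, and let $s$ be the $n$-th normal coordinate. For
numbers $\beta_1,\dots,\beta_{n-1}$ to be chosen, define a skew-symmetric $B$ by
\[
Be_k=-\beta_ke_n\quad(k<n),\qquad Be_n=\sum_{k<n}\beta_ke_k.
\]
At time $t_0$ put $\tilde e_k=\exp(sB)e_k$ and $f_k=h(\tilde e_k,\tilde e_k)$. We
differentiate along the coordinate geodesics through $p$. At $p$ the first
derivatives of $f_k$ are $h_{kk;l}$, and $f_{k;ll}=h_{kk;ll}$ for $l<n$. In the
remaining direction,
\[
f_{k;nn}=h_{kk;nn}+\theta_k\quad(k<n),\qquad
f_{n;nn}=h_{nn;nn}-\sum_{k<n}\theta_k,
\]
where
\[
\theta_k=2\beta_k^2(\ka_n-\ka_k)-4\beta_kh_{kn;n}.
\]
The formula for $f_n$ follows from the others because $\sum_kf_k=H$.

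By \eqref{tangent}, $F\le\sum_kF^{kk}(p)f_k$ near $p$, with equality at $p$. Hence
at $p$
\[
-\Phi_{;nn}\le\frac n{F^2}F_{;nn}
\le\sum_ka_kh_{kk;nn}+\sum_{k<n}(a_k-a_n)\theta_k.
\]
Let $\chi=h(\tilde e_n,\tilde e_n)/g(\tilde e_n,\tilde e_n)$, which equals $f_n$
at time $t_0$. Then
\[
\sum_ka_k\chi_{;kk}=\sum_ka_kh_{nn;kk}-a_n\sum_{k<n}\theta_k.
\]
Insert both relations into \eqref{ev-h}. Using \eqref{simons}, \eqref{trace},
$\Phi\le1+\tau$ and $1+|A|\le C\ka_n$, we find
\begin{equation}\label{ev-chi}
\begin{split}
\cL\chi&\le\sum_ka_k(h_{kk;nn}-h_{nn;kk})-\Phi P_{nn}+D_n+\sum_{k<n}a_k\theta_k\\
&\le\ka_n\sum_ka_k\ka_k^2-2\Phi\ka_n^2+C(1+\tau)\ka_n+\sum_{k<n}a_k\theta_k,
\end{split}
\end{equation}
with $C$ independent of the $\beta_k$.

\emph{Step 2: the choice of rotation.}
Replace $\ka_n$ by $\chi$ in $w$, and write $y_k=\ka_k/u$. From \eqref{Lambda} and
$\n w=0$,
\begin{equation}\label{critical}
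(\log u)_{;k}=y_k\La_{;k},\qquad
(\log\chi)_{;k}=\frac{h_{nn;k}}{\ka_n}=(y_k-\al)\La_{;k}.
\end{equation}
By \eqref{ev-La}, $\cL\La\le2u\Phi-c(1+\tau)$. Together with \eqref{log},
\eqref{log-u} and \eqref{ev-chi} this gives
\begin{equation}\label{main}
0\le\cL w\le(C-c\al)(1+\tau)-2\Phi(\ka_n-\al u)+\sum_ka_kE_k,
\end{equation}
where, with $\theta_n=0$,
\[
E_k=\al(\al-2y_k)\La_{;k}^2+\frac{\theta_k}{\ka_n}.
\]
Note that $y_n>\al$ by \eqref{large}, so $E_n\le0$. For $k<n$ with $y_k\ge\al/2$
we take $\beta_k=0$, and again $E_k\le0$. For the other indices we take
$\beta_k=-\al\La_{;k}$. By \eqref{codazzi} and \eqref{critical} we have
$h_{kn;n}=\ka_n(y_k-\al)\La_{;k}+O(1)$, and therefore
\begin{align*}
E_k&=\al\La_{;k}^2\Big(\al-2y_k+2\al\Big(1-\frac{y_k}{y_n}\Big)+4(y_k-\al)\Big)
+O\Big(\frac\al{\ka_n}\Big)\\
&=\al\La_{;k}^2\Big(2y_k\Big(1-\frac\al{y_n}\Big)-\al\Big)
+O\Big(\frac\al{\ka_n}\Big).
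\end{align*}
The bracket is negative, since $2y_k<\al$ and $0<1-\al/y_n<1$. As $\al<\ka_n$, we
conclude that $E_k\le C$ for all $k$.

Now \eqref{large} and \eqref{main} give $0\le(C-c\al)(1+\tau)$, which is false for
large $\al$.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorems~\ref{sphere} and~\ref{general}]
\emph{Longtime existence.}
By Lemma~\ref{barrier}, Propositions~\ref{grad} and~\ref{curv}, and
\eqref{graph}, the function $r(t,\cdot)$ is uniformly bounded in $C^2(\bbS^n)$.
The principal curvatures stay in a compact subset of $\Gamma$. For
Theorem~\ref{sphere} this follows from Proposition~\ref{convex}. For
Theorem~\ref{general} it follows from Proposition~\ref{speed} and
$F|_{\partial\Gamma}=0$.

Thus $\partial_tr$ is bounded, and \eqref{scalar} is uniformly parabolic along the
solution and convex in the second derivatives. For such equations the
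Evans--Krylov theorem \cite[Sec.~5.5]{Kry} improves a $C^2$ bound to a parabolic
$C^{2,\gamma}$ bound for some $\gamma>0$. Schauder theory then bounds all
derivatives of $r$, uniformly in time. Hence $T^*=\infty$.

\emph{Convergence.}
The segments occurring in \eqref{heat} stay in a compact subset of the domain of
$F$, and the Christoffel symbols of $g$ are bounded in fixed charts of $\bbS^n$.
So we may regard \eqref{heat} as a linear, uniformly parabolic equation on
$\bbS^n$ with bounded coefficients and no zeroth order term. By the Harnack
inequality of Krylov and Safonov \cite{KS}, every nonnegative solution $f$ on
$[t,t+1]\times\bbS^n$ satisfies
\[
\max f(t+\tfrac12,\cdot)\le C\min f(t+1,\cdot),
\]
with $C$ independent of $t$. Let $m_-(t)$ and $m_+(t)$ be the minimum and the
maximum of $\La(t,\cdot)$, and let $\omega=m_+-m_-$. Taking $f=\La-m_-(t)$ and
using the monotonicity in Lemma~\ref{barrier}, we get
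\begin{align*}
\omega(t+1)\le m_+(t+\tfrac12)-m_-(t)&\le C\big(m_-(t+1)-m_-(t)\big)\\
&\le C\big(\omega(t)-\omega(t+1)\big).
\end{align*}
Hence $\omega(t+1)\le\frac C{C+1}\,\omega(t)$, and the nested intervals
$[m_-(t),m_+(t)]$ shrink exponentially to a point. By interpolation with the
uniform derivative bounds, $r$ converges to a constant, exponentially in every
$C^m$.

Since $\cF$ vanishes on slices, it decays exponentially in every $C^m$ too. The
same holds for the $\bbS^n$-component of $\cF\nu$, which is the vector field that
recovers $x$ from $r$. Its flow therefore converges smoothly and exponentially to
a diffeomorphism of $\bbS^n$. So $x(t,\cdot)$ converges in the same way to an
embedding onto a slice.
\end{proof}

\end{document}
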